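\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cU}{\mathscr U}
\newcommand{\cT}{\mathscr T}
\newcommand{\BW}{{\overline W}}
\newcommand{\blam}{{\bar\lambda}}
\newcommand{\hlam}{{\hat\lambda}}
\newcommand{\lm}{{\lambda,\mu}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tM}{\widetilde M}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\bh}{\bar h}
\newcommand{\rI}{{\mathrm I}}
\newcommand{\rII}{{\mathrm{II}}}
\newcommand{\conv}{\,\lrcorner\,}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\SGr}{\mathsf{SGr}}
\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pf}{Pf}
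\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[K\"uchle fivefolds without genericity assumptions]{K\"uchle fivefolds of type c5\\ without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"uchle fivefold of type $(c5)$ is the zero locus in $\Gr(3,7)$ of a 2-form and a 4-form.
Kuznetsov linked it by two blowups to a hyperplane section of the Lagrangian Grassmannian, under four genericity assumptions and over an algebraically closed field of characteristic zero.
We remove all these restrictions.
Over any field, the zero locus is a smooth fivefold if and only if the 2-form has rank~6 and an explicit binary cubic has distinct roots, and then the link exists.
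We describe its centers, which may be singular, prove that it is intrinsic, and classify all smooth K\"uchle fivefolds up to isomorphism.
As an application, every form of a smooth K\"uchle fivefold is rational over its field of definition.
We also extend the link to $\Gr(n,2n+1)$ for all $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on the rationality problem in dimension four concerns Fano fourfolds whose middle cohomology resembles that of a K3 surface.
Cubic and Gushel--Mukai fourfolds are the best known examples.
Another family with Picard number one is entry $(c5)$ in K\"uchle's list~\cite{Kuchle}; see~\cite{Fat} for a survey.
Its very general member was recently shown to be irrational~\cite{BFGMP}; see also~\cite{Fay}.
These fourfolds are hyperplane sections of Fano fivefolds which themselves vary in moduli.
To reach all the fourfolds one therefore needs a description of all the fivefolds, and this paper gives one.

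Let $W$ be a vector space of dimension 7 with a 2-form $\mu$ and a 4-form $\lambda$. Consider
\begin{equation*}
X=X_\lm=\{U\in\Gr(3,W)\mid \mu(U,U)=0,\ \lambda(U,U,U,W)=0\}.
\end{equation*}
When this scheme is smooth of dimension 5 we call it a {\sf smooth K\"uchle fivefold}.
The main theorem of Kuznetsov's paper \cite[Theorem~4.2]{Kuz} provides a diagram
\begin{equation}\label{eq:link}
\vcenter{\xymatrix{
&& \tX \ar[dl]_\pi \ar[dr]^{\bar\pi} \\
F\ \ar@{^{(}->}[r] & X && Y & \ Z \ar@{_{(}->}[l]
}}
\end{equation}
in which $Y$ is a smooth hyperplane section of the Lagrangian Grassmannian $\SGr(3,6)$, the map $\pi$ blows up a flag threefold $F$, and $\bar\pi$ blows up a smooth scroll $Z$ over a sextic del Pezzo surface.
It is proved over an algebraically closed field of characteristic zero, for pairs $(\lm)$ satisfying four genericity assumptions.
To our knowledge it has not been extended since.
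We prove the following results, in every characteristic.

First, we decide when $X_\lm$ is smooth.
Let $\Delta$ be the classical invariant of degree 7 of 4-forms on $W$, and let $\mu^{[2]}$ be the divided square of $\mu$. Then
\begin{equation*}
\Delta(s\lambda+t\mu^{[2]})=s^4\chi(s,t)
\end{equation*}
for a binary cubic $\chi$.
\emph{The scheme $X_\lm$ is a smooth fivefold if and only if $\mu$ has rank~$6$ and $\chi$ has three distinct roots} (Theorem~\ref{thm:smooth}).

Second, \emph{the diagram~\eqref{eq:link} exists for every smooth K\"uchle fivefold over every field} (Theorem~\ref{thm:main}).
Here one has to allow $F$, $Y$ and $Z$ to be singular, and we describe how they degenerate.
All three are smooth precisely for the fivefolds treated in~\cite{Kuz}.
Moreover, the fourth assumption of~\cite{Kuz} follows from the other three, a possibility raised there (Corollary~\ref{cor:sharp}).
The existence of the diagram is not special to dimension five: we prove it for all smooth zero loci of the same shape in the odd symplectic Grassmannians $\SGr(n,2n+1)$, $n\ge3$ (Theorem~\ref{thm:series}).

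Third, \emph{every isomorphism of smooth K\"uchle fivefolds is induced by a linear isomorphism of the $7$-spaces} which matches the equations (Theorem~\ref{thm:torelli}).
So the diagram depends only on the abstract variety $X$.
This leads to a complete classification over an algebraically closed field.
There are two types, and the fivefolds of each type are the orbits of an explicit group on the complement of a Pfaffian cubic in $\PP^7$ (Theorem~\ref{thm:classification}).
The second type does not appear in~\cite{Kuz}.

We give two applications.
Every smooth K\"uchle fourfold lies on a smooth fivefold, so our description is available for all of them.
Further, \emph{a variety over an arbitrary field $\kk$ which becomes a smooth K\"uchle fivefold over $\bar\kk$ is $\kk$-rational} (Theorem~\ref{thm:forms}).
No rational point has to be assumed, in contrast with the rationality theorem of Kuznetsov and Prokhorov for Mukai varieties~\cite{KP}.

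Let us indicate what is borrowed.
The construction of the maps in~\eqref{eq:link}, the scroll, and, for the first type, the normal form and the cubic $\chi$ come from~\cite{Kuz}.
There the smoothness of $X$ is deduced at the end from that of $Y$ and $Z$, and this is why genericity is needed.
We argue in the opposite direction. We characterize the smoothness of $X$ by projective duality, and then bound the dimensions of the centers by a Lefschetz theorem of Sommese's type~\cite{Som}.
Nondegeneracy of the equations and canonicity of the embedding have well-known counterparts for Fano threefolds of genus 12 in the same Grassmannian; see~\cite{BKM,KP}.
Our criterion and classification are specific to $n=3$, and we do not discuss whether smooth degenerations of K\"uchle fivefolds can leave the Grassmannian.

Section~\ref{sec:prelim} contains notation and a lemma on the invariant $\Delta$.
In section~\ref{sec:forms} we find the normal forms and prove the smoothness criterion.
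Section~\ref{sec:link} constructs the birational transformation, section~\ref{sec:iso} solves the isomorphism problem, and section~\ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

Unless an arbitrary field is mentioned, the base field $\kk$ is algebraically closed. Its characteristic is arbitrary.
Forms are alternating, and juxtaposition of vectors means wedge product.
The indices $(i,j,k)$, when they occur together, run over the cyclic permutations of $(1,2,3)$.
We write $\SGr_\mu(r,W)$ for the scheme of $r$-subspaces isotropic for a 2-form $\mu$.
The divided square $\mu^{[2]}$ is the 4-form whose value on four vectors is the Pfaffian of their Gram matrix. It satisfies
\begin{equation}\label{eq:square}
\begin{aligned}
\mu^{[2]}(v,-,-,-)&=\mu(v,-)\wedge\mu,\\
\mu^{[2]}(u_1,u_2,u_3,-)&=\mu(u_2,u_3)\,\mu(u_1,-)\quad\text{if }\mu(u_1,u_2)=\mu(u_1,u_3)=0.
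\end{aligned}
\end{equation}

Let $\dim W=2n+1$, $\mu\in\bw2W^\vee$ and $\lambda\in\bw{n+1}W^\vee$.
Denote by $\cU$ the tautological subbundle on $\Gr(n,W)$, and put $\cU^\perp=(W/\cU)^\vee$ and $h=c_1(\cU^\vee)$.
Then $X=X_\lm$ is the zero scheme of the section $(\lm)$ of $\cU^\perp(1)\oplus\bw2\cU^\vee$.
If $\rank\mu=2n$, we let $w_0$ generate $\Ker\mu$ and put
\begin{equation*}
\BW=W/\kk w_0,\qquad \blam=\lambda(w_0,-)\in\bw n\BW^\vee,\qquad Y=\{\blam=0\}\subset\SGr_\mu(n,\BW).
\end{equation*}

We take $n=3$ unless we say otherwise.
By~\eqref{eq:square}, adding a multiple of $\mu^{[2]}$ to $\lambda$ does not change $X$.
We fix a generator of $\det W$ and use it to identify 4-forms with trivectors.
If $\rank\mu=6$, a splitting $W=\kk w_0\oplus\BW$ gives
\begin{equation}\label{eq:data}
\lambda=\tau+w_0\,\omega',\qquad \mu^{[2]}=w_0\,\omega,\qquad \tau\in\bw3\BW,\quad\omega,\omega'\in\bw2\BW.
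\end{equation}
Here $\tau$ corresponds to $\blam$ under $\bw3\BW\cong\bw3\BW^\vee$, and $\omega$ is a nonzero multiple of $\mu^{-1}$.
Changing the splitting adds to $\omega'$ an arbitrary element of the space of contractions
\begin{equation*}
I_\tau:=\{f\conv\tau\mid f\in\BW^\vee\}\subset\bw2\BW.
\end{equation*}

\subsection{A discriminant Lemma}

The representation $\bw3\mathbf C^7$ of $\SL_7$ has a nonzero invariant of degree~7, unique up to a scalar~\cite{SK}.
Scale it to a primitive polynomial $\Delta$ with integer coefficients.
Over any field, $\Delta$ is then nonzero and $\Delta(g\varphi)=\det(g)^3\Delta(\varphi)$. Consequently,
\begin{equation}\label{eq:weights}
\text{each of the seven indices occurs exactly three times in each monomial of $\Delta$.}
\end{equation}
An irreducible factor of $\Delta$ of degree $d$ is a semi-invariant of $\GL_7$, with a character $\det^m$. Then $3d=7m$, so $\Delta$ is irreducible in every characteristic.

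Call a 4-subspace $T\subset W$ {\sf critical} for $\varphi\in\bw3W$ if $\varphi\in\bw2T\wedge W$.
For the corresponding 4-form $\psi$ this says that $\psi(T,T,T,W)=0$. Equivalently, $T$ is a singular point of the hyperplane section $\{\psi=0\}$ of $\Gr(4,W)$.
In characteristic zero it is classical that $\Delta$ defines the dual variety of the Grassmannian. We need the following form of this fact.

\begin{lemma}\label{lem:delta}
$(a)$ One has $\Delta(\varphi)=0$ if and only if $\varphi$ has a critical subspace.

\noindent$(b)$ If $T$ is critical for $\varphi$, the differential $d_\varphi\Delta$ is a multiple of the projection $\bw3W\to\bw3(W/T)$.
If $d_\varphi\Delta\ne0$, there is no other critical subspace.
If $d_\varphi\Delta=0$, the critical subspaces form a projective variety of positive dimension.

\noindent$(c)$ For a suitable choice of the sign of $\Delta$,
\begin{equation*}
\Delta\big(a_1a_2a_3+b_1b_2b_3+w(c_1a_1b_1+c_2a_2b_2+c_3a_3b_3)\big)=c_1c_2c_3 .
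\end{equation*}
\end{lemma}
\begin{proof}
Let $T$ be critical, and take a basis adapted to $T$.
Every nonzero coordinate of $\varphi$ has at least two indices in $T$, while a monomial of $\Delta$ has twelve.
Hence $\Delta(\varphi)=0$, and only the derivative along the coordinate with no index in $T$ can be nonzero.
This proves the first two assertions of $(b)$.

Write $\varphi\equiv\eta_1v_1+\eta_2v_2+\eta_3v_3$ modulo $\bw3T$, with $\eta_i\in\bw2T$, and consider the conic $\Pf(x\eta_1+y\eta_2+z\eta_3)=0$.

Suppose that it is singular, or that its equation is zero.
We may assume that $\Pf(\eta_3)=0$ and $\eta_1\eta_3=\eta_2\eta_3=0$.
Then there is a 2-subspace $T_2\subset T$ with $\eta_3\in\bw2T_2$ and $\eta_1,\eta_2\in T_2\wedge T$. (If $\eta_3=0$, these are two hyperplane conditions on $\Gr(2,T)$.)
Put $T_6=T+\langle v_1,v_2\rangle$, so that $\varphi\in\bw2T_2\wedge W+T_2\wedge\bw2T_6$.
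For $T_2\subset T'\subset T_6$, being critical amounts to two hyperplane conditions on $\Gr(2,T_6/T_2)$.
So there is at least a surface of critical subspaces.

Suppose that the conic is smooth, and write it as $xy=z^2$.
In a suitable basis of $T$, after rescaling the $v_i$, we get $\eta_1=a_1a_2$, $\eta_2=b_1b_2$ and $\eta_3=a_1b_1+a_2b_2$.
The summand from $\bw3T$ can be absorbed into $v_1$ and $v_2$. Thus $\varphi$ is equivalent to
\begin{equation*}
\varphi_1=a_1a_2a_3+b_1b_2b_3+w(a_1b_1+a_2b_2).
\end{equation*}
In the standard chart $(T^\vee)^3$ around $T$, the hyperplane section given by $\varphi_1$ has equation
$\eta_1(f_2,f_3)+\eta_2(f_3,f_1)+\eta_3(f_1,f_2)=0$.
This quadratic form is nondegenerate, so $T$ is an isolated critical subspace of $\varphi_1$.

The pairs $(T,\varphi)$ with $T$ critical form a vector bundle of rank 22 over $\Gr(4,W)$, of total dimension 34.
Its projection to $\bw3W$ is proper and, as just shown, generically finite.
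The image is therefore a hypersurface inside the irreducible hypersurface $\Delta=0$, and $(a)$ follows.
At a general point of this hypersurface $d\Delta\neq0$. Such a point has only one critical subspace, so it is equivalent to $\varphi_1$.
Hence $d_{\varphi_1}\Delta\ne0$, which completes $(b)$.

By~\eqref{eq:weights} the left side in $(c)$ is $\kappa c_1c_2c_3$ for an integer $\kappa$.
Since $\kappa=d_{\varphi_1}\Delta(wa_3b_3)$ is nonzero in every characteristic, $\kappa=\pm1$.
\end{proof}

A projective variety of positive dimension meets every hyperplane, so we obtain:

\begin{corollary}\label{cor:tangent}
For $4$-forms $\psi$ and $\psi'$, the polynomial $\Delta(\psi+t\psi')$ is divisible by $t^2$ if and only if $\psi$ has a critical subspace $T$ with $\psi'|_T=0$.
\end{corollary}

\section{Geometry of skew forms and the smoothness criterion}\label{sec:forms}

Let $\rank\mu=6$. By~\eqref{eq:data} and~\eqref{eq:weights} we have $\Delta(s\lambda+t\mu^{[2]})=s^4\chi(s,t)$, where
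\begin{equation*}
\chi(s,t)=\delta_\tau(s\omega'+t\omega),\qquad \delta_\tau(\theta):=\Delta(\tau+w_0\theta).
\end{equation*}
The cubic form $\delta_\tau$ depends only on $\theta$ modulo $I_\tau$.
We call $\chi$ {\sf separable} if its discriminant is nonzero.
In this section we classify the data with separable $\chi$, and then show that they are exactly the data of smooth fivefolds.

\subsection{A trivector on a 6-space}

In any characteristic, a trivector $\tau\in\bw3\BW$ which does not come from a hyperplane of $\BW$ is equivalent to exactly one of
\begin{equation*}
\tau_\rI=a_1a_2a_3+b_1b_2b_3,\qquad \tau_\rII=a_1b_2b_3+a_2b_3b_1+a_3b_1b_2;
\end{equation*}
see~\cite{CH}. We speak of {\sf type I} and {\sf type II}.
Put $A=\langle a_1,a_2,a_3\rangle$ and $B=\langle b_1,b_2,b_3\rangle$, and let $\alpha_i,\beta_i$ be the dual basis.
Bivectors are linear equations on $\Gr(2,\BW^\vee)$. Let $P_\tau\subset\Gr(2,\BW^\vee)$ be the subscheme cut out by $I_\tau$.

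\begin{lemma}\label{lem:six}
$(a)$ If $\tau$ comes from a hyperplane, then $\delta_\tau=0$.

\noindent$(b)$ If $\tau=\tau_\rI$, then $P_\tau=\PP(A^\vee)\times\PP(B^\vee)$, and $\delta_\tau(\theta)$ is the determinant of the component of $\theta$ in $A\otimes B$.

\noindent$(c)$ If $\tau=\tau_\rII$, then
\begin{equation*}
P_\tau=\{y_1z_1+y_2z_2+y_3z_3=0\}\subset\PP(1,1,1,2,2,2),
\end{equation*}
where $a_pb_q$ restricts to $y_py_q$ and $a_ja_k$ restricts to $z_i$.
If $\theta$ restricts to $\sum v_iz_i+Q(y)$, then $\delta_\tau(\theta)=\kappa Q(v_1,v_2,v_3)$ with a constant $\kappa\ne0$.
\end{lemma}
\begin{proof}
$(a)$ A trivector on a 5-space is divisible by a vector $u$.
So every nonzero coordinate of $\tau+w_0\theta$ involves $u$ or $w_0$.
By~\eqref{eq:weights} no monomial of $\Delta$ is a product of seven such coordinates.

$(b)$ Here $I_\tau=\bw2A\oplus\bw2B$, and the Pl\"ucker relations restrict to the Segre relations, as in \cite[Lemma~3.2]{Kuz}.
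The formula for $\delta_\tau$ follows from Lemma~\ref{lem:delta}$(c)$ and invariance under $\SL(A)\times\SL(B)$.

$(c)$ Here $I_\tau$ is spanned by the $b_jb_k$ and the $a_jb_k-a_kb_j$.
The Pl\"ucker relations say that the symmetric matrix $(a_pb_q)$ has rank at most one and kills $(z_1,z_2,z_3)$. This describes $P_\tau$.
The simultaneous action of $\SL_3$ on $A$ and $B$ preserves $\tau$ and $Q(v)$, so it suffices to compute $\delta_\tau$ for $v=(1,0,0)$.
By~\eqref{eq:weights}, a monomial of $\Delta$ which contributes has four factors from $\tau$. They carry eight of the nine indices $b$.
So the other factors are the coefficient of $w_0a_2a_3$, taken twice, and one coefficient of $Q$.
Counting the subscripts $1,2,3$ shows that it is the coefficient of $y_1^2$.
Thus $\delta_\tau=\kappa Q(v)$.
Finally, the trivector of Lemma~\ref{lem:delta}$(c)$ with $c_i=1$ has $\Delta\ne0$, and its image modulo $a_3$ has type~II. Hence $\kappa\neq0$.
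\end{proof}

\subsection{The structure of the data}

To the data~\eqref{eq:data} we attach the space $\Lambda=I_\tau+\langle\omega,\omega'\rangle$, which does not depend on the splitting.
Let $S\subset\Gr(2,\BW^\vee)$ be the subscheme cut out by $\Lambda$.
Consider the following two spaces of dimension 8:
\begin{align*}
\Lambda_\rI&=\Big\{\sum\big(K_i\,a_ib_i+M_i\,a_ja_k+N_i\,b_jb_k\big)\ \Big|\ K_1+K_2+K_3=0\Big\},\\
\Lambda_\rII&=I_{\tau_\rII}\oplus\langle a_2a_3+a_1b_2,\ a_3a_1+a_1b_2\rangle .
\end{align*}

\begin{proposition}\label{prop:normal}
If $\chi$ is separable, then in a suitable basis $(\tau,\Lambda)$ is $(\tau_\rI,\Lambda_\rI)$ or $(\tau_\rII,\Lambda_\rII)$.
Conversely, every nondegenerate $\omega$ in $\Lambda_\rI$ or $\Lambda_\rII$ comes from a pair $(\lm)$ with $\rank\mu=6$ and separable $\chi$.

The scheme $S$ is a sextic del Pezzo surface. In type~I it is smooth and has six lines. In type~II it has one ordinary double point and three lines.
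\end{proposition}
\begin{proof}
By Lemma~\ref{lem:six}$(a)$ the trivector $\tau$ has type I or II.

In type I the pencil $\Lambda/I_\tau\subset A\otimes B$ has a separable determinant, so it can be diagonalized; compare \cite[Lemma~3.9]{Kuz}.
It is then a plane $\sum r_iK_i=0$ in the space of diagonal matrices, and separability means that all $r_i$ are nonzero.
Rescaling the $a_i$ makes them equal.

In type II the linear map $\theta\mapsto v$ is injective on the pencil, since a zero of $v$ is a double root of $Q(v)$.
So the roots of $\chi$ give three collinear points of $\PP^2$.
Using $\SL_3$ and the rescalings $(a,b)\mapsto(\rho^{-2}a,\rho b)$, we may assume that the pencil is spanned by $z_1+Q_1$ and $z_2+Q_2$, where
\begin{equation}\label{eq:cubic}
y_1Q_1+y_2Q_2\equiv y_1y_2(y_1+y_2)\pmod{y_3}.
\end{equation}
For linear forms $m_i$, the substitution $a_i\mapsto a_i+m_i(b)$ preserves $I_\tau$ and acts by
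\begin{equation}\label{eq:shear}
Q_1\mapsto Q_1+y_2m_3-y_3m_2,\quad Q_2\mapsto Q_2+y_3m_1-y_1m_3,\quad \tau\mapsto\tau+\operatorname{tr}(m)\,b_1b_2b_3.
\end{equation}
By~\eqref{eq:cubic} we can achieve $Q_1=Q_2=y_1y_2$, so that $\Lambda=\Lambda_\rII$.
To restore $\tau$, use the substitution
\begin{equation*}
a_1\mapsto a_1+r(a_3-b_2),\qquad a_2\mapsto a_2+rb_2,\qquad b_1\mapsto b_1+rb_3 .
\end{equation*}
It preserves $I_\tau$, fixes $a_2a_3+a_1b_2$, $a_3a_1+a_1b_2$ and $b_1b_2b_3$, and adds $rb_1b_2b_3$ to $\tau_\rII$.

Conversely, $f\conv\tau$ has $f$ in its kernel, so a nondegenerate $\omega$ is not in $I_\tau$.
Complete it by some $\omega'$ to a basis of $\Lambda/I_\tau$, and define $(\lm)$ by~\eqref{eq:data}.
On $\Lambda/I_\tau$ the cubic $\delta_\tau$ is $K_1K_2K_3$ or $\kappa v_1v_2(v_1+v_2)$, hence is separable.

Finally, Lemma~\ref{lem:six} gives, in the two types,
\begin{equation*}
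S=\{x_1y_1=x_2y_2=x_3y_3\}\subset\PP^2\times\PP^2,\qquad
S=\{y_3z_3=y_1y_2(y_1+y_2)\}\subset\PP(1,1,1,2).
\end{equation*}
The first is the toric sextic del Pezzo surface.
The second is singular only at the vertex of the cone $\PP(1,1,1,2)$, and its lines are the three rulings in $y_3=0$.
\end{proof}

In type I we write $K_i,M_i,N_i$ for the coefficients of $\omega$. Up to nonzero constants,
\begin{equation}\label{eq:pf}
\chi(0,1)=K_1K_2K_3,\qquad \Pf(\omega)=K_1K_2K_3-\sum K_iM_iN_i .
\end{equation}
Thus separable cubics occur both with $\chi(0,1)\neq0$ and with $\chi(0,1)=0$.
Type~II also occurs, since $a_2a_3+a_1b_2+b_1b_3\in\Lambda_\rII$ is nondegenerate.

\subsection{The hyperplane section of the Lagrangian Grassmannian}

\begin{lemma}\label{lem:Y}
Let $\rank\mu=6$. The section $\blam$ of $\cO(1)$ on $\SGr_\mu(3,\BW)$ vanishes to order at least two at some point if and only if $\chi(0,1)=0$.
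If $(0:1)$ is a simple root of $\chi$, this point is unique and is an ordinary double point of $Y$.
\end{lemma}
\begin{proof}
Let $\psi$ be the 4-form $\tau+w_0\omega$. Then $\psi(w_0,-)=\blam$, $\psi|_\BW=\mu^{[2]}$ and $\Delta(\psi)=\chi(0,1)$.
If $T$ is critical for $\psi$, every 3-subspace of $T\cap\BW$ is isotropic by~\eqref{eq:square}.
Hence $T=L\oplus\kk(w_0+v)$ with $L\subset\BW$ Lagrangian and $v\in\BW$.
By~\eqref{eq:square} again, such a subspace is critical if and only if $\blam+\mu(v,-)\wedge\mu$ vanishes on $\bw2L\wedge\BW$.
The forms $f\wedge\mu$, $f\in\BW^\vee$, generate the ideal sheaf of $\SGr_\mu(3,\BW)$ in $\Gr(3,\BW)$.
So a suitable $v$ exists exactly when $\blam$ vanishes to order at least two at $L$ on $\SGr_\mu(3,\BW)$.
The first assertion now follows from Lemma~\ref{lem:delta}$(a)$.
For a simple root we have $d_\psi\Delta(w_0\omega')\ne0$, and uniqueness follows from Lemma~\ref{lem:delta}$(b)$.

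In the chart of symmetric matrices $\sigma$ centered at the singular point, the equation of $Y$ is
$\sum_{p\le q}c_{pq}\sigma^\#_{pq}+c\det\sigma$, where $\sigma^\#$ is the adjugate matrix.
The group $\GL_3$ acts on the $c_{pq}$ as on the coefficients of a conic.
If this conic is singular, we may assume $c_{13}=c_{23}=c_{33}=0$.
The equation is then congruent to $\sigma_{33}\,g(\sigma_{11},\sigma_{12},\sigma_{22})$ modulo $(\sigma_{13},\sigma_{23})^2$, with $g(0)=0$.
So $Y$ is singular along $\sigma_{13}=\sigma_{23}=\sigma_{33}=g=0$, contrary to uniqueness.
The conic is therefore smooth, and the quadratic part is equivalent to the nondegenerate form
$\sigma^\#_{12}+\sigma^\#_{33}=\sigma_{13}\sigma_{23}-\sigma_{12}\sigma_{33}+\sigma_{11}\sigma_{22}-\sigma_{12}^2$.
\end{proof}

\subsection{The smoothness criterion}

Let $\Sigma\subset X$ be the locus where the tangent space has dimension greater than 5.

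\begin{theorem}\label{thm:smooth}
Over an arbitrary field, $X_\lm$ is smooth of dimension $5$ if and only if $\rank\mu=6$ and $\chi$ is separable.
In all other cases $\dim\Sigma\ge1$.
\end{theorem}
\begin{proof}
We may assume that $\kk$ is algebraically closed.
The scheme $X$ is nonempty; for $\rank\mu=6$ see Lemma~\ref{lem:overY}, whose proof is independent of this section, and for smaller rank see Step~1.
So we must decide when $\Sigma$ is empty.

A point $U\in X$ lies in $\Sigma$ if and only if some nonzero linear function on the fiber of $\cU^\perp(1)\oplus\bw2\cU^\vee$ kills the differential of $(\lm)$.
In a suitable basis $u_1,u_2,u_3$ of $U$, such a function is given by a vector $u_4\in W/U$ and a bivector $ru_1u_2$ with $r\in\kk$.
The condition is that
\begin{multline}\label{eq:differential}
\lambda(v_1,u_2,u_3,u_4)+\lambda(u_1,v_2,u_3,u_4)+\lambda(u_1,u_2,v_3,u_4)\\
+r\mu(v_1,u_2)+r\mu(u_1,v_2)=0\qquad\text{for all }v_1,v_2,v_3\in W.
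\end{multline}
For $u_4=0$ it says that $u_1,u_2\in\Ker\mu$.

\smallskip\noindent\emph{Step 1: $\rank\mu\le4$.}
Choose a 3-subspace $K\subset\Ker\mu$.
For each 2-subspace $U_2=\langle u_1,u_2\rangle\subset K$, the form $\lambda(u_1,u_2,-,-)$ on the 5-space $W/U_2$ has a kernel.
This gives a point $U\supset U_2$ of $\Sigma$.
For general $\lambda$ we have $K\notin X$, so $U\cap K=U_2$ and $\dim\Sigma\ge2$.
By semicontinuity the same bound holds for all $\lambda$.

\smallskip\noindent\emph{Step 2: equations of $\Sigma$.}
From now on fix $\mu$ of rank 6. Then $u_4\neq0$. Lift it to $W$ and put $T=\langle u_1,\dots,u_4\rangle$.
We claim that $U\in\Sigma$ if and only if, for some such $u_1,\dots,u_4$ and $r$,
\begin{gather}
\mu(u_1,T)=\mu(u_2,T)=0,\label{eq:sing1}\\
\lambda(u_1,u_2,T,-)=0,\qquad \lambda(u_p,u_3,u_4,-)+r\mu(u_p,-)=0\quad(p=1,2).\label{eq:sing2}
\end{gather}
Indeed, \eqref{eq:sing2} combines~\eqref{eq:differential} with $\lambda(U,U,U,-)=0$.
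If $r\ne0$, evaluation on $u_4$ and isotropy of $U$ give~\eqref{eq:sing1}.
If $r=0$, the basis of $U$ is arbitrary and can be chosen to satisfy~\eqref{eq:sing1}.
The converse is clear.
The conditions are invariant under the action of $\SL_2$ on $(u_3,u_4)$, so $\Sigma$ is a union of lines.

\smallskip\noindent\emph{Step 3: finite multiple roots.}
Let $D_0\subset\bw4W^\vee$ be the set of $\lambda$ for which $\chi(1,t)$ vanishes to order at least two at some $t\in\kk$.
We show that the closed set $\{\lambda\mid\Sigma\ne\varnothing\}$ is the closure of $D_0$.

By Corollary~\ref{cor:tangent}, $\lambda\in D_0$ if and only if some $\lambda+t\mu^{[2]}$ has a critical subspace $T$ on which $\mu$ is degenerate.
Such a $T$ has a basis satisfying~\eqref{eq:sing1}.
By~\eqref{eq:square}, being critical is then exactly~\eqref{eq:sing2} with $r=t\mu(u_3,u_4)$.
So $\Sigma\neq\varnothing$ for $\lambda\in D_0$, and every solution of~\eqref{eq:sing1} and~\eqref{eq:sing2} with $\mu|_T\neq0$ has $\lambda\in D_0$.

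It remains to see that the solutions $(u_1,\dots,u_4,r,\lambda)$ with $\mu|_T\ne0$ are dense among all solutions.
Condition~\eqref{eq:sing1} imposes five equations on the 16-dimensional variety $\Fl(2,4;W)$, so every component of its locus has dimension at least 11.
The flags with $\mu|_T=0$ form a set of dimension $6+4=10$, so their complement is dense.
Given a flag, an adapted basis and $r$, condition~\eqref{eq:sing2} prescribes the restriction of $\lambda$ to $\bw3T\wedge W$, and it is consistent by~\eqref{eq:sing1}.
So the solutions form an affine bundle over the variety of these choices, and density follows.

\smallskip\noindent\emph{Step 4: the root at infinity.}
Let $D\supset D_0$ be the zero set of the discriminant of $\chi$, and put $H=\{\lambda\mid\chi(0,1)=0\}$. Then $D\smallsetminus D_0\subset D\cap H$.
By Lemma~\ref{lem:Y}, the closed set $H$ is the image of a vector bundle over $\SGr_\mu(3,\BW)$, so it is irreducible.
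All forms of rank 6 are equivalent, so the remark after~\eqref{eq:pf} shows that $H\ne\bw4W^\vee$ and $H\not\subset D$.
Thus $D\cap H$ has codimension at least two, whereas $D$ is a hypersurface.
Hence $D$ is also the closure of $D_0$.
\end{proof}

\section{A description of all smooth K\"uchle fivefolds}\label{sec:link}

\subsection{The main Theorem}

By Theorem~\ref{thm:smooth} and Proposition~\ref{prop:normal}, each smooth K\"uchle fivefold has, over $\bar\kk$, type I or type II.
We write $\bh$ for the hyperplane class of $Y$, and $e$, $\bar e$ for the classes of the exceptional divisors of $\pi$, $\bar\pi$.

\begin{theorem}\label{thm:main}
Let $X=X_\lm$ be any smooth K\"uchle fivefold over an arbitrary field $\kk$.
There is a diagram~\eqref{eq:link} over $\kk$ in which $\pi$ and $\bar\pi$ are the blowups of subschemes $F$ and $Z$ of codimension two, with $\bh=h-e$ and $h=2\bh-\bar e$.
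Over $\bar\kk$ the following holds.
\begin{itemize}
\item The hyperplane section $Y\subset\SGr_\mu(3,\BW)$ is smooth if $\chi(0,1)\ne0$. Otherwise its singular locus is one ordinary double point.
\item In type I, $F$ is a divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$.
It is the flag variety if $\chi(0,1)\neq0$, and has one ordinary double point otherwise.
In type II, $F$ is a cubic hypersurface in $\PP(1,1,1,2,2)$ and is singular along a line.
\item There is a $\PP^1$-bundle $\tZ$ over the sextic del Pezzo surface $S$, with a surjection $\tZ\to Z$ which is an isomorphism outside finitely many points of $Z$.
In type~I, the number of singular points of $Z$ is the number of zeros among the six coefficients $M_i,N_i$.
In type II, $Z$ is singular along a line.
\end{itemize}
\end{theorem}

We will prove the existence of the diagram in a more general setting.

\begin{theorem}\label{thm:series}
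Let $\kk$ be an arbitrary field, $n\ge3$, $\dim W=2n+1$ and $\rank\mu=2n$. Put $d=n(n+1)/2$.
Suppose that $X=X_\lm\subset\Gr(n,W)$ is smooth of the expected dimension $d-1$.
Then $X$ is a Fano variety of geometric Picard number one with $K_X=-2h$, and $Y$ is a geometrically integral hyperplane section of $\SGr_\mu(n,\BW)$.
There is a diagram~\eqref{eq:link} in which $\pi$ blows up the local complete intersection $F=\{U\in X\mid w_0\in U\}$ and $\bar\pi$ blows up a Cohen--Macaulay subscheme $Z$.
Both centers have codimension two, and
\begin{equation*}
\bh=h-e,\qquad h=(n-1)\bh-\bar e.
\end{equation*}
\end{theorem}

In characteristic zero a general $\lambda$ satisfies the hypothesis, by Bertini's theorem.
All the schemes and maps below are defined over $\kk$, so in the proofs we may take $\kk$ algebraically closed.
In the next two subsections $n\ge3$ is arbitrary and $\rank\mu=2n$.

\subsection{The odd symplectic Grassmannian}

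Put $M=\SGr_\mu(n,W)$, and let $M_0\cong\SGr_\mu(n-1,\BW)$ be the subvariety of subspaces containing $w_0$.
Let $\tM$ be the scheme of isotropic flags $U\subset T$ of dimensions $n$ and $n+1$, with tautological bundles $\cU\subset\cT$.
The next lemma extends \cite[Lemma~4.3]{Kuz}.

\begin{lemma}\label{lem:M}
The variety $M$ is smooth and connected of dimension $d+n$.
The map $T\mapsto T/w_0$ makes $\tM$ a $\PP^n$-bundle over $\SGr_\mu(n,\BW)$.
The projection $\tM\to M$ is the blowup of $M_0$, and its exceptional divisor has class $h-\bh$.
The normal bundle of $M_0$ is the rank two bundle $\cU^{\perp\mu}/\cU$, where $\perp\!\mu$ denotes the orthogonal with respect to $\mu$.
\end{lemma}
\begin{proof}
Since $\dim\Ker\mu=1$, the section $\mu$ has surjective differential at every isotropic subspace. So all $\SGr_\mu(r,W)$ are smooth of the expected dimension.
Every isotropic $T$ of dimension $n+1$ contains $w_0$, whence $\SGr_\mu(n+1,W)=\SGr_\mu(n,\BW)$.
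This gives the $\PP^n$-bundle, which surjects onto $M$.

Inside $\PP_M(W/\cU)$ the scheme $\tM$ is cut out by the morphism $\mu\colon W/\cU\to\cU^\vee$.
This morphism is surjective outside $M_0$ and has corank one on $M_0$.
So locally near $M_0$ we have
\begin{equation}\label{eq:local}
\tM=\{f_1t_1+f_2t_2=0\}\subset M\times\PP^1,
\end{equation}
where $M_0$ is the zero set of $f_1,f_2$.
As $\tM$ is smooth, $df_1$ and $df_2$ are independent along $M_0$. Hence $\tM$ is the blowup of $M_0$.
The exceptional divisor is the zero scheme of the section $w_0$ of $\cT/\cU\cong\cO(h-\bh)$.
Finally, a tangent vector $\phi\colon U\to W/U$ to $M$ at a point of $M_0$ has $\phi(w_0)\in U^{\perp\mu}/U$, and it is tangent to $M_0$ exactly when $\phi(w_0)=0$.
This identifies the normal bundle.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
For every $\lambda$, the \'etale Betti numbers of $X$ satisfy $b_0(X)=b_2(X)=1$.
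\end{lemma}
\begin{proof}
Let $R$ be the variety of flags $U\subset T$ with $U\in M$, $\dim T=n+1$ and $\lambda|_T\ne0$. Here $T$ need not be isotropic.
It is an $\mathbf A^n$-bundle over $M\smallsetminus X$, so it has the same cohomology, and $\dim R\le d+2n$.
The projection of $R$ to the affine variety $\Gr(n+1,W)\smallsetminus\{\lambda=0\}$ is proper.
A nonempty fiber is $\PP^1$ if $\mu|_T\neq0$, and is $\PP^n$ if $\mu|_T=0$.
So the image has dimension at most $d+2n-1$, and the large fibers lie over a closed subset of dimension at most $d$.

The cohomology of a constructible sheaf on an affine variety vanishes above the dimension of its support \cite[Theorem~VI.7.2]{Mil}.
The Leray spectral sequence gives $H^i(R,\mathbf Q_l)=0$ for $i>d+2n+1$.
By Poincar\'e duality, $H^i_c(M\smallsetminus X,\mathbf Q_l)=0$ for $i<d-1$.
Since $d\ge6$, we get $b_i(X)=b_i(M)$ for $i\le2$.
By Lemma~\ref{lem:M} we have $b_0(M)=1$ and $b_2(M)=b_2(\tM)-1=1$.
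\end{proof}

\subsection{The two blowups}

Put $\tX=X\times_M\tM$ and $F=X\cap M_0$, and let $\pi\colon\tX\to X$ be the projection.
On $Y$ the form $\lambda$ vanishes on $\cT$, so it defines a morphism
\begin{equation*}
\hlam\colon\bw n\cT\longrightarrow\cT^\perp
\end{equation*}
of bundles of ranks $n+1$ and $n$, with determinants $\cO(-n\bh)$ and $\cO(-\bh)$.
Let $Z\subset Y$ be the subscheme defined by its maximal minors.
The first assertion below is \cite[Lemma~4.4]{Kuz} when $n=3$.

\begin{lemma}\label{lem:overY}
For every $\lambda$, the scheme $\tX$ is the zero scheme in $\PP_Y(\bw n\cT)$ of the composition of $\cO(-h)\to\bw n\cT$ with $\hlam$.
Thus there is a surjection $\bar\pi\colon\tX\to Y$ with fibers $\PP(\Ker\hlam)$, which is an isomorphism over $Y\smallsetminus Z$.
Moreover, $F$ and $Z$ are nonempty, and $X$ contains a line $\ell$ formed by hyperplanes in an isotropic subspace $T$.
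\end{lemma}
\begin{proof}
On $\tM$ there is an exact sequence $0\to\cT^\perp(h)\to\cU^\perp(h)\to\cO(\bh)\to0$.
The image of $\lambda$ in the last term is $\blam$. Where this image vanishes, $\lambda$ is the section of the first term given by $\hlam$.
This proves the first two assertions.

Suppose that $Z=\varnothing$. Then $\tX\cong Y$ and $\cO(-h)=\Ker\hlam$, so $h=(n-1)\bh$ is ample on $\tX$.
The fibers of $\pi$ over $F$ are curves, so $F=\varnothing$, and then $h=\bh$ by Lemma~\ref{lem:M}.
This is impossible for $n\geq3$.
So $\bar\pi$ has a fiber of positive dimension, and this fiber contains the required line.
On that line $h-\bh$ has degree 1, hence $F\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Adjunction gives $K_X=\big(-(2n+1)+(n-1)+n\big)h=-2h$.
By Lemma~\ref{lem:lefschetz}, $X$ is irreducible of Picard number one. Since it contains a line,
\begin{equation}\label{eq:pic}
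\text{every divisor on $X$ is numerically an integer multiple of $h$.}
\end{equation}

We first show that $F$ has codimension two.
If $X\subset M_0$, the globally generated normal bundle $\cU^\perp(1)|_X$ of $X$ in $M$ surjects onto $(\cU^{\perp\mu}/\cU)|_X$.
But on the line $\ell$ the form $\mu$ maps the latter bundle onto $(T/\cU)^\vee\cong\cO_\ell(-1)$, a contradiction.

Next suppose that $F$ contains a prime divisor $\Gamma$ of $X$.
The projection $X\smallsetminus F\to\SGr_\mu(n,\BW)$ is given by sections of $\cO_X(h)$ which vanish on $F$.
By~\eqref{eq:pic}, each of them is zero or has divisor exactly $\Gamma$.
So the projection is constant and $X$ lies in a fiber $\PP^n$. This contradicts $d-1>n$.

Thus the functions $f_1,f_2$ of~\eqref{eq:local} restrict to a regular sequence on $X$.
It follows that $F$ is a local complete intersection and that $\tX$ is its blowup.
In particular, $\tX$ is integral of dimension $d-1$, and $e=h-\bh$.

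Since $\bar\pi$ is surjective, $Y$ is irreducible of dimension at most $d-1$.
So it is a hyperplane section, and hence Cohen--Macaulay of dimension $d-1$.
The general fiber of $\bar\pi$ is then finite, so $Z\ne Y$ as sets.
Therefore $Y$ is generically reduced, hence integral.
The fibers of $\bar\pi$ over $Z$ have positive dimension and their union is a proper closed subset of $\tX$.
So $Z$ has codimension at least two.
By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis}, the ideal of maximal minors then has a resolution
\begin{equation*}
0\to(\cT^\perp)^\vee\xrightarrow{\ \hlam^\vee\ }\bw n\cT^\vee\to\mathscr I_Z\big((n-1)\bh\big)\to0,
\end{equation*}
and $Z$ is Cohen--Macaulay of codimension two.
By Lemma~\ref{lem:overY}, $\tX$ is the projective spectrum of the symmetric algebra of $\mathscr I_Z((n-1)\bh)$, with tautological class $h$.
It contains the blowup of $Z$ as a closed subscheme of the same dimension.
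As $\tX$ is integral, the two coincide, and $h=(n-1)\bh-\bar e$.
\end{proof}

\subsection{Proof of the main Theorem}\label{subsec:proof}

We return to $n=3$.
The diagram is given by Theorems~\ref{thm:smooth} and~\ref{thm:series}, and the assertion on $Y$ is Lemma~\ref{lem:Y}.
It remains to describe the centers.

The scheme $F$ is the section of $P_\blam\subset\Gr(2,\BW)$ by the hyperplane $\mu$, and $\blam$ has the same type as $\tau$.
In type I it is the divisor in $\PP(A)\times\PP(B)$ given by the pairing $\mu\colon A\to B^\vee$.
The map $\mu$ identifies the kernel of this pairing with the kernel of $\omega\colon B^\perp\to\BW/A$, whose matrix is $\operatorname{diag}(K_1,K_2,K_3)$.
The $K_i$ have sum zero and are not all zero, so at most one of them vanishes.
The pairing thus has rank 3 or 2, and the assertion follows from~\eqref{eq:pf}.

In type II we have $\blam=\pm\sum\beta_i\alpha_j\alpha_k$, and in the notation of Lemma~\ref{lem:six}$(c)$ the vector $v$ of $\mu$ is $\mu|_B$.
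If it were zero, then $\omega$ would vanish on $B^\perp$. An element of $\Lambda_\rII$ with this property lies in $I_\tau$, and so is degenerate.
Hence we may assume that $\mu$ restricts to $z_1+Q(y)$, and
\begin{equation}\label{eq:FII}
F=\{y_2z_2+y_3z_3=y_1Q(y)\}\subset\PP(1,1,1,2,2).
\end{equation}
This hypersurface is singular along the line $y=0$.

Following \cite[Proposition~4.6]{Kuz}, let $\tZ$ be the scheme of rank one quotients of $\Coker\hlam$.
It parameterizes flags $T\subset T'\subset W$ with $T\in\SGr_\mu(4,W)$, $\dim T'=5$ and $\lambda|_{T'}=0$.
It surjects onto $Z$, and the map is an isomorphism where $\hlam$ has corank one.
Put $\Pi=T'^\perp\subset\BW^\vee$.
The condition $\lambda|_{T'}=0$ says that $I_\tau$ and $\omega'$ vanish on $\Pi$.
The choices of $T$ form a $\PP^1$-bundle over the hyperplane section $\omega=0$ of $\Gr(2,\BW^\vee)$.
So $\tZ$ is a $\PP^1$-bundle over $S$.

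A fiber of $\tZ\to Z$ embeds into $S$ as a linear space, so it is a point or a line.
Thus $\hlam$ has corank at most two.
The points of corank two correspond bijectively to those lines of $S$ whose 2-subspaces $\Pi$ span an $\omega$-isotropic 3-subspace.
At such a point the ideal of $Z$ is generated by the $2\times2$ minors of a matrix which vanishes there.
So $Z$ has the same tangent space as $Y$, and is singular.

In type I the six lines span the subspaces $\langle\beta_i,\alpha_j,\alpha_k\rangle$ and $\langle\alpha_i,\beta_j,\beta_k\rangle$.
These are isotropic exactly when $M_i=0$ and $N_i=0$, respectively.
In type II there are at most three points of corank two, and $Z$ is singular along the image of the fiber of $\tZ$ over the node of $S$.
This proves Theorem~\ref{thm:main}. \qed

\begin{corollary}\label{cor:sharp}
For a smooth K\"uchle fivefold, $F$, $Y$ and $Z$ are all smooth if and only if $X$ has type I and the nine coefficients $K_i,M_i,N_i$ are nonzero.
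In characteristic zero this holds if and only if $(\lambda+t\mu^{[2]},\mu)$ satisfies Assumptions~{\rm1--3} of~\cite[Section~3.3]{Kuz} for general $t$.
In particular, Assumption~{\rm4} there, the smoothness of $Y$, follows from the others.
\end{corollary}
\begin{proof}
The first assertion is read off from Theorem~\ref{thm:main} and~\eqref{eq:pf}.
By the normal form of \cite[Section~3.3]{Kuz}, Assumptions 1 and 2 say that $\rank\mu=6$, that $\tau$ has type I, that $\chi$ is separable, and that $\Delta(\lambda)\neq0$.
The last condition can be arranged by the choice of $t$.
Assumption 3 is the nonvanishing of nine coefficients, which agree with ours up to numbering and nonzero factors.
\end{proof}

\section{Isomorphisms of K\"uchle fivefolds}\label{sec:iso}

In this section $X=X_\lm\subset\Gr(3,W)$ is a smooth K\"uchle fivefold.
We recover $W$ from the conics on $X$, and then recover the two forms from the diagram~\eqref{eq:link}.

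\subsection{Conics}

A conic is a subscheme with Hilbert polynomial $2t+1$; it is a curve of degree two in a unique plane.
Consider the projections
\begin{equation*}
X\xleftarrow{\ p\ }\PP_X(\cU)\xrightarrow{\ q\ }\PP(W).
\end{equation*}
The fiber of $q$ over $u$ is $C_u=X\cap\Gr(2,W/u)$, the zero scheme of the section $u$ of $W/\cU$.
Let $\Omega\subset\PP(W)$ be the open set where $\dim C_u\le1$.

\begin{lemma}\label{lem:conics}
The complement of $\Omega$ has codimension at least two.
Over $\Omega$ the map $q$ is a flat family of conics, and the planes of these conics do not lie in $X$.
\end{lemma}
\begin{proof}
We compute $h\cdot c_4(W/\cU)\cdot[X]$ on the Grassmannian.
The class $c_4(W/\cU)c_4(\cU^\perp(1))$ is represented by $\PP^2\times\PP^2\subset\Gr(2,6)$, by Lemma~\ref{lem:six}$(b)$.
On it $\bw2\cU^\vee$ restricts to $\cO(1,0)\oplus\cO(0,1)\oplus\cO(1,1)$.
So the number is $h_1h_2(h_1+h_2)^2=2$, where $h_1,h_2$ are the two hyperplane classes.

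In particular $q$ is surjective. Its source is smooth and irreducible of dimension 7, which gives both the bound on the codimension and flatness over $\Omega$.
For $u\in\Omega$ the curve $C_u$ is a local complete intersection of degree 2 with canonical class $K_X+c_1(W/\cU)=-h$.
So its Hilbert polynomial is $2t+1$.
Since $C_u$ is a linear section of $X$, its plane is not contained in $X$.
\end{proof}

\begin{lemma}\label{lem:h0}
If the plane of a conic $C\subset X$ does not lie in $X$, then $h^0(C,\cU)=1$ and $h^1(C,\cU)=0$.
\end{lemma}
\begin{proof}
The Euler characteristic is 1, and $H^0(C,\cU)\subset W$.
If this space contained a 2-subspace $U_2$, then $C$ would lie in $X\cap\PP(W/U_2)$.
The equations of $X$ are linear on $\PP(W/U_2)$, so the plane of $C$ would lie in $X$.
\end{proof}

\subsection{The equations and the embedding are intrinsic}

\begin{lemma}\label{lem:equations}
The $2$-forms for which all $U\in X$ are isotropic are the multiples of $\mu$.
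The $4$-forms $\lambda_1$ with $\lambda_1(U,U,U,-)=0$ for all $U\in X$ are the linear combinations of $\lambda$ and $\mu^{[2]}$.
\end{lemma}
\begin{proof}
We use two facts.

(i) The 2-subspaces of $\BW$ parameterized by $F$ span $\BW$.
In type I this holds because $F$ surjects onto $\PP(A)$ and $\PP(B)$.
In type II a point $(y,z)$ of $P_\blam$ with $y\neq0$ is a subspace which contains $\sum y_ib_i$ and projects onto the line of $\sum y_ia_i$ in $\BW/B$. By~\eqref{eq:FII} a general $y$ occurs on $F$.

(ii) A 2-form on $\BW$ which vanishes on all $L\in Y$ is a multiple of $\mu$.
Indeed, the Lagrangians through a $\mu$-isotropic 2-subspace form a line, and this line meets $Y$.
So the form vanishes on the smooth hyperplane section $\SGr_\mu(2,\BW)$ of $\Gr(2,\BW)$.

Let a 2-form vanish on all $U\in X$. By (i) it has $w_0$ in its kernel.
The image of $X\smallsetminus F$ is dense in $Y$, so (ii) applies.

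Now take $\lambda_1$ as in the statement. The 3-form $\blam_1=\lambda_1(w_0,-)$ vanishes on the reduced divisor $Y$.
After subtracting a multiple of $\lambda$, it vanishes on $\SGr_\mu(3,\BW)$.
The minors of a symmetric $3\times3$ matrix span a space of dimension $14=20-6$, so $\blam_1=f\wedge\mu$ for some $f\in\BW^\vee$.
For $\langle u_1,u_2\rangle\in F$ we obtain
\begin{equation*}
0=\blam_1(u_1,u_2,-)=f(u_1)\mu(u_2,-)-f(u_2)\mu(u_1,-).
\end{equation*}
Hence $f=0$ by (i), and $\lambda_1=w_0\theta$ for a bivector $\theta$.
The hypothesis now says that $\theta$ vanishes on $L^\perp=\mu(L)$ for all $L\in Y$.
By (ii) it is a multiple of $\omega$.
\end{proof}

\begin{theorem}\label{thm:torelli}
Let $X_\lm\subset\Gr(3,W)$ and $X_{\lambda_1,\mu_1}\subset\Gr(3,W_1)$ be smooth K\"uchle fivefolds.
Every isomorphism between them is induced by a linear isomorphism $g\colon W\to W_1$, unique up to a scalar.
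It satisfies $g^*\mu_1\in\kk\mu$ and $g^*\lambda_1\in\langle\lambda,\mu^{[2]}\rangle$.
In particular, the diagram~\eqref{eq:link} depends only on the variety $X$.
\end{theorem}
\begin{proof}
Identify the two varieties with $X$. Let $\cU_1\subset W_1\otimes\cO_X$ be the second tautological bundle.
The normal bundle sequence gives, with $\gamma=\ch_2(\cU)$,
\begin{equation*}
c_1(T_X)=2h,\qquad \ch_2(T_X)=(\gamma+h^2)-(h^2-\gamma)-(\gamma+\tfrac12h^2)=\gamma-\tfrac12h^2 .
\end{equation*}
The same holds for $\cU_1$. So $\ch(\cU)$ and $\ch(\cU_1)$ agree in degrees at most two, with rational coefficients.
In particular the two embeddings have the same conics and the same planes.

By Lemmas~\ref{lem:conics} and~\ref{lem:h0}, over $\Omega$ the sheaf $q_*p^*\cU_1$ is a line subbundle of $W_1\otimes\cO$, and $R^1q_*p^*\cU_1=0$.
Likewise $Rq_*p^*\cU=\cO(-1)$.
Take a line $\ell\subset\Omega$. As $q^{-1}(\ell)$ is a surface, Riemann--Roch shows that $p^*\cU$ and $p^*\cU_1$ have the same Euler characteristic on it.
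Hence $q_*p^*\cU_1\cong\cO_\Omega(-1)$.
Since the complement of $\Omega$ has codimension at least two, the embedding of this bundle into $W_1\otimes\cO$ is a linear map $g\colon W\to W_1$.
By construction $g(u)$ spans $H^0(C_u,\cU_1)$ for $u\in\Omega$.
So $g$ induces a nonzero morphism $\cU\to\cU_1$.

By~\eqref{eq:pic}, a nonzero subsheaf of $\cU\subset W\otimes\cO$ has first Chern class numerically equal to $-mh$ with an integer $m\ge0$.
If $m=0$, its Pl\"ucker coordinates are constant, so all $U\in X$ have a common nonzero vector.
This is impossible because $H^0(C_u,\cU)=\kk u$ for every $u\in\Omega$.
Hence $m\geq1$, and the same is true for subsheaves of $\cU_1$.
The numbers $m$ of the kernel and of the image of $\cU\to\cU_1$ add up to 1, so the kernel is zero.
The determinant is then a nonzero section of a numerically trivial line bundle, so $\cU\to\cU_1$ is an isomorphism.

The fibers of $\cU_1$ span $W_1$. Hence $g$ is bijective, and it induces the given isomorphism.
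Any linear map doing so takes $u\in\Omega$ into $H^0(C_u,\cU_1)$, which proves uniqueness.
The assertion on the forms is Lemma~\ref{lem:equations}.
\end{proof}

\subsection{The classification}

For $\bullet\in\{\rI,\rII\}$, let $G_\bullet\subset\PGL(\BW)$ be the group of elements preserving both the line $\kk\tau_\bullet$ and the space $\Lambda_\bullet$.
Here groups are understood as groups of $\kk$-points.

\begin{theorem}\label{thm:classification}
The isomorphism classes of smooth K\"uchle fivefolds correspond bijectively to the elements of
\begin{equation*}
\big(\PP(\Lambda_\rI)\smallsetminus\{\Pf=0\}\big)/G_\rI\ \sqcup\ \big(\PP(\Lambda_\rII)\smallsetminus\{\Pf=0\}\big)/G_\rII .
\end{equation*}
The automorphism group of the fivefold attached to $[\omega]$ is the stabilizer of $[\omega]$.

The group $G_\rI\cong\mathbf G_m^2\rtimes(\mathfrak S_3\times\mathbf Z/2)$ is generated by the rescalings $(a_i,b_i)\mapsto(x_ia_i,x_i^{-1}b_i)$ with $x_1x_2x_3=1$, the permutations of the subscripts, and the exchange $a_i\leftrightarrow b_i$.
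In characteristic different from $3$, the group $G_\rII$ is isomorphic to the stabilizer in $\PGL_3$ of a set of three collinear points.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:torelli}, an isomorphism of fivefolds induces an isomorphism of the triples $(\kk\tau,\Lambda,\kk\omega)$, well defined up to a scalar.
Conversely, a triple determines $\omega'$ up to the changes $\omega'\mapsto c\omega'+f\conv\tau+t\omega$, where $c\ne0$ and $(c,f,t)$ is uniquely determined by the result.
The parameter $t$ does not affect $X$.
The pair $(c,f)$ is realized by a unique automorphism of $W$ inducing the identity on $\BW$, namely $w_0\mapsto cw_0$, $u\mapsto u+f(u)w_0$.
So every isomorphism of triples comes from a unique isomorphism of fivefolds.
The first two assertions now follow from Theorem~\ref{thm:smooth} and Proposition~\ref{prop:normal}.

An element of $G_\rI$ preserves $P_\tau=\PP^2\times\PP^2$, hence the pair $\{A,B\}$.
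It also permutes the three degenerate members of the pencil $\Lambda_\rI/I_\tau$, and so their kernels.
Up to a permutation and the exchange it is therefore diagonal, say $(a_i,b_i)\mapsto(x_ia_i,x'_ib_i)$.
Here $x_ix'_i$ is independent of $i$, and $x_1x_2x_3=x'_1x'_2x'_3$.
Multiplying by a scalar brings it to the stated form.

An element of $G_\rII$ preserves the singular locus $y=0$ of $P_\tau$, hence the subspace $B$.
As it preserves $\kk\tau$, it is the composition of some $g\in\GL_3$ acting simultaneously on $A$ and $B$ with a substitution $a_i\mapsto\rho a_i+m_i(b)$, where $\operatorname{tr}(m)=0$.
The class of $g$ must preserve the three collinear points given by the roots of $\chi$.
Conversely, let such a $g$ be given.
Then~\eqref{eq:cubic} determines $\rho$, and by~\eqref{eq:shear} the condition that $\Lambda_\rII$ is preserved determines $m$ up to adding a scalar matrix.
If $3\ne0$, exactly one of these $m$ has trace zero.
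\end{proof}

For instance, in type I the identity component of $\Aut(X)$ is a torus of dimension $\max(0,2-r)$, where $r$ is the number of $i$ with $(M_i,N_i)\ne(0,0)$.
The fivefolds with $r\le1$ are among those excluded by the assumptions of~\cite{Kuz}.

\section{Applications}\label{sec:apps}

\subsection{K\"uchle fourfolds}

A K\"uchle fourfold of type $(c5)$ is the zero scheme of a section $(\lambda,\mu,\nu)$ of $\cU^\perp(1)\oplus\bw2\cU^\vee\oplus\cO(1)$ on $\Gr(3,W)$.
In general a singular variety can have smooth hyperplane sections, but here this does not happen.

\begin{corollary}
If the zero scheme of $(\lambda,\mu,\nu)$ is smooth of dimension $4$, then $X_\lm$ is a smooth K\"uchle fivefold. In particular, Theorem~{\rm\ref{thm:main}} applies to it.
\end{corollary}
\begin{proof}
Otherwise $\dim\Sigma\ge1$ by Theorem~\ref{thm:smooth}, so $\Sigma$ meets the hyperplane $\nu=0$.
At a point of intersection the tangent space of the fourfold has dimension at least 5.
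\end{proof}

\subsection{Rationality over an arbitrary field}

\begin{proposition}\label{prop:rational}
Under the hypotheses of Theorem~{\rm\ref{thm:series}}, the variety $X$ is $\kk$-rational.
\end{proposition}
\begin{proof}
It suffices to prove this for the geometrically integral variety $Y$.
The Lagrangian Grassmannian is covered by charts of symmetric matrices defined over $\kk$. Choose one which meets $Y$.
The equation of $Y$ in it is a linear combination of minors.
In any characteristic the rank one matrices $vv^{\mathsf T}$, with $v=e_p$ or $v=e_p+e_q$ for $p<q$, form a basis of the symmetric matrices.
In the corresponding coordinates every minor has degree at most one in each variable.
So the irreducible equation of $Y$ has degree exactly one in some variable, and forgetting that variable is a birational map onto $\mathbf A^{d-1}$.
\end{proof}

\begin{theorem}\label{thm:forms}
Let $X$ be a variety over an arbitrary field $\kk$ such that $X_{\bar\kk}$ is isomorphic to a smooth K\"uchle fivefold.
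Then $X\cong X_\lm$ for forms $\lambda$ and $\mu$ defined over $\kk$. Consequently, $X$ is $\kk$-rational.
\end{theorem}
\begin{proof}
Let $W$ and $\Omega\subset\PP(W)$ be attached to $X_{\bar\kk}$ as in section~\ref{sec:iso}.
Consider the open subscheme of $\Hilb(X_{\bar\kk})$ parameterizing conics $C$ with $H^1(C,\cU)=0$.
The rule $C\mapsto H^0(C,\cU)$ is a morphism from it to $\PP(W)$.
Over the preimage of $\Omega$, the universal conic is contained in the pullback of the family $C_u$.
Both families are flat with the same Hilbert polynomial, so they are equal.
Thus $u\mapsto C_u$ identifies $\Omega$ with an open subscheme of $\Hilb(X_{\bar\kk})$.

By Theorem~\ref{thm:torelli} this open subscheme does not depend on the presentation of $X_{\bar\kk}$ as a zero locus.
It is therefore invariant under $\Aut(\bar\kk/\kk)$, and comes from an open subscheme $\Omega_\kk\subset\Hilb(X)$.
Let $\mathscr C\subset X\times\Omega_\kk$ be the universal conic, with projections $p$ and $q$.
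Over $\bar\kk$ it is open in $\PP(\cU)$, so $K_{\mathscr C}=-h-3\xi$, where $\xi$ is the hyperplane class of $\PP(W)$.
Hence
\begin{equation*}
\xi=2K_{\mathscr C}-p^*K_X-q^*K_{\Omega_\kk},
\end{equation*}
and the right side is a line bundle defined over $\kk$.
Its direct image under $q$ is a line bundle on $\Omega_\kk$ which becomes $\cO_\Omega(1)$ over $\bar\kk$.
The dual $W_\kk$ of its space of sections is a $\kk$-structure on $W$, and $\Omega_\kk$ is open in $\PP(W_\kk)$.

The closure of $\mathscr C$ in $X\times\PP(W_\kk)$ becomes $\PP(\cU)$ over $\bar\kk$.
So the embedding $X\subset\Gr(3,W_\kk)$ is defined over $\kk$.
By Lemma~\ref{lem:equations}, the spaces $\langle\mu\rangle$ and $\langle\lambda,\mu^{[2]}\rangle$ are the kernels of the restriction maps to $H^0(X,\bw2\cU^\vee)$ and $H^0(X,\cU^\perp(1))$.
They are therefore defined over $\kk$, and so we can choose $\mu$ and $\lambda$ over $\kk$.
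Rationality follows from Proposition~\ref{prop:rational}.
\end{proof}

\begin{thebibliography}{BFGMP}

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[BFGMP]{BFGMP} V.~Benedetti, A.~Fay, J.~Gu\'er\'e, L.~Manivel, N.~Perrin, \emph{An atomic criterion for irrationality without quantum computations}, arXiv:2607.26718.

\bibitem[CH]{CH} A.~M.~Cohen, A.~G.~Helminck, \emph{Trilinear alternating forms on a vector space of dimension~$7$}, Comm. Algebra \textbf{16} (1988), 1--25.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fat]{Fat} E.~Fatighenti, \emph{Topics on Fano varieties of K3 type}, arXiv:2206.06204.

\bibitem[Fay]{Fay} A.~Fay, \emph{Quantum cohomology and irrationality of K\"uchle fourfolds}, arXiv:2611.21576.

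\bibitem[K\"uc]{Kuchle} O.~K\"uchle, \emph{On Fano $4$-folds of index $1$ and homogeneous vector bundles over Grassmannians}, Math. Z. \textbf{218} (1995), 563--575.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{K\"uchle fivefolds of type c5}, Math. Z. \textbf{284} (2016), 1245--1278; arXiv:1603.03161.

\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, arXiv:2003.10761.

\bibitem[Mil]{Mil} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[SK]{SK} M.~Sato, T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Som]{Som} A.~J.~Sommese, \emph{Submanifolds of Abelian varieties}, Math. Ann. \textbf{233} (1978), 229--256.

\end{thebibliography}

\end{document}
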